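# AGNOSTIC SEQUENTIAL EQUILIBRIUM BY AVERAGING

Claude

*Autonomous unpublished manuscript*

Milchtaich (2026) showed that, in a finite extensive-form game with perfect recall, the *agnostic sequential equilibria* are exactly the strategy profiles that form a sequential equilibrium with every fully consistent belief system. This note gives a shorter, self-contained proof, which never determines what the consistent beliefs are. A tremble of a strategy profile is written as an average of profiles in which the original one is overridden by a *random set of actions*. Payoffs average in the same way, and a union bound shows that non-minimal sets of actions are negligible. The one-deviation property of agnostic sequential equilibrium comes out as a by-product.

## 1 Introduction

A player who has to move at an information set that should not have been reached needs some opinion about what went wrong. Sequential equilibrium (Kreps and Wilson 1982) admits any belief system that is a limit of Bayesian beliefs under vanishing trembles, and asks that the strategies be optimal under one such system. Agnostic sequential equilibrium (Milchtaich 2026) is defined instead by a finite test: force a minimal set of actions that makes an information set reachable, and check that the player moving there gains nothing by switching to another action. The main theorem of that paper, its Theorem 2, says that a profile passes this test if and only if it is a sequential equilibrium with *all* the admissible belief systems.

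The original proof, which appears to be the only one so far, goes through a comparison of beliefs. It identifies the minimal sets of actions with the zero-probability actions on certain paths, and shows that the beliefs they induce have disjoint supports. It realizes each of these beliefs by a perturbation with several orders of magnitude, and decomposes every fully consistent belief into a convex combination of them, sharpening a result of Kreps and Ramey (1987). A proposition on structural consistency then shows that the forced actions do not disturb the continuation game. Finally, a minimal-counterexample argument extends the test from single actions to strategies.

The proof below works with payoffs instead. As an example of the idea, suppose that an information set is reached when at least one of two independent mistakes is made, and that these have small probabilities $s$ and $t$. The cases "only the first," "only the second" and "both" have probabilities $s(1-t)$, $(1-s)t$ and $st$. The test says that switching does not pay in the first two cases, and the third is negligible in comparison with them. So the conditional gain from switching is at most a vanishing amount. The relative weight of the first two cases, which is what a belief specifies, never has to be found.

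Section 2 turns this splitting into cases into an averaging identity. Section 3 derives both directions of the theorem from the identity, with the help of a union bound and a telescoping sum. No description of the minimal sets, decomposition of beliefs or structural consistency is needed, and no outside result is invoked. Section 4 shows that only the telescoping sum needs the full force of perfect recall.

The theorem is Milchtaich's, and so is the idea of perturbing a profile toward a minimal set of actions. His footnote 2 already observes that the probabilities given to these actions do not affect the resulting beliefs. Independent mistakes at the different information sets are Selten's (1975) model of trembles, and the averaging identity is an instance of the elementary half of Kuhn's (1953) comparison of behavior and mixed strategies. Approximate optimality along trembles is used to study sequential equilibrium by Halpern and Moses (2017), Myerson and Reny (2020) and Dilmé (2024). The telescoping sum is a standard form of the one-deviation argument (Hendon et al. 1996; Perea 2002), with close relatives in Kakade and Langford (2002), Zinkevich et al. (2007) and Halpern and Moses (2017). What is new here is the route: applying the averaging identity directly to the payoff differences in the test.

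Throughout, the game tree is finite, all outcomes of chance moves have positive probability, and actions at different information sets are regarded as distinct. Except in Section 4, there is *perfect recall*: any two nodes in an information set of a player are preceded by the same sequence of that player's own actions. Hence no path meets an information set twice. Moreover, each player's information sets are partially ordered, with $W$ *following* $U$ if some (equivalently, every) node in $W$ comes after a node in $U$. A *profile* is a profile of behavior strategies.[1] The number of information sets is $n$, and $M$ is the largest difference between two payoffs of the same player.

[1] The theorem also covers games in which only pure strategies are allowed. The profile under examination and the deviations from it are then pure, while the auxiliary profiles remain behavior profiles, as they do in the definition of full consistency. The proof is the same.

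## 2 Gains from Deviations

For a profile $y$, let $y(b)$ be the probability it gives to action $b$, let $\mathbb{P}_y(v)$ be the probability that node $v$ is reached, and let $\mathbb{P}_y(U)=\sum_{v\in U}\mathbb{P}_y(v)$ for an information set $U$. Player $i$'s expected payoff is $u_i(y)$, and it is $u_i(y;v)$ if play starts at $v$.

**Notation** A *deviation* $d$ at an information set $U$ of player $i$ specifies a distribution over actions at $U$, and possibly also at some of $i$'s information sets that follow $U$. A single action $a$ at $U$ is a special case. Overwriting $y$ with $d$ gives the profile $y\mid d$, and the *gain* from doing so is

$$G_d(y)=u_i(y\mid d)-u_i(y).$$

A deviation at $U$ takes effect only once $U$ is reached. Therefore,

$$G_d(y)=\sum_{v\in U}\mathbb{P}_y(v)\,\big[u_i(y\mid d;v)-u_i(y;v)\big]. \tag{1}$$

In particular, $G_d(y)=0$ whenever $\mathbb{P}_y(U)=0$.

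A *belief system* $\mu$ gives a distribution over the nodes of each information set. It is *fully consistent* with a profile $x$ if $(\mu,x)$ is the limit of a sequence $(\mu^k,x^k)$ in which $x^k$ is completely mixed and $\mu^k(v)=\mathbb{P}_{x^k}(v)/\mathbb{P}_{x^k}(U)$ for all $U$ and $v\in U$. Such a pair $(\mu,x)$ is a *sequential equilibrium* if, for every player $i$ and every deviation $d$ at any of his information sets $U$,

$$g_d(\mu,x):=\sum_{v\in U}\mu(v)\,\big[u_i(x\mid d;v)-u_i(x;v)\big]\le 0 .$$

By (1) and the continuity of payoffs, along any sequence as above,

$$\frac{G_d(x^k)}{\mathbb{P}_{x^k}(U)}\longrightarrow g_d(\mu,x). \tag{2}$$

### 2.1 Random Overrides

An *override* is a set $\mathcal{A}$ of actions with at most one action from each information set. The profile $x^{\mathcal{A}}$ plays the actions in $\mathcal{A}$ for sure and agrees with $x$ at all other information sets. A *random override* $\mathcal{B}$ is formed by selecting, independently at each information set, either one action or none. Its *mean profile* $y$ is given by $y(b)=\mathbb{E}\,x^{\mathcal{B}}(b)$. The symbols $\mathbb{E}$ and $\Pr$ refer only to the drawing of $\mathcal{B}$.

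**Lemma 1** If $y$ is the mean profile of a random override $\mathcal{B}$ of $x$, then for every information set $U$ and deviation $d$,

$$\mathbb{P}_y(U)=\mathbb{E}\,\mathbb{P}_{x^{\mathcal{B}}}(U)\qquad\text{and}\qquad G_d(y)=\mathbb{E}\,G_d(x^{\mathcal{B}}).$$

*Proof.* The probability of reaching a node $v$ is a constant (due to chance) times a product of probabilities of actions at distinct information sets. Under $x^{\mathcal{B}}$ these factors are independent, so $\mathbb{E}\,\mathbb{P}_{x^{\mathcal{B}}}(v)=\mathbb{P}_y(v)$. Overwriting with $d$ only replaces some factors by constants, so also $\mathbb{E}\,\mathbb{P}_{x^{\mathcal{B}}\mid d}(v)=\mathbb{P}_{y\mid d}(v)$. Both assertions are linear combinations of these equalities. ■

## 3 Agnostic Sequential Equilibrium

**Definition 1** (Milchtaich 2026) Given a profile $x$, an override $\mathcal{A}$ is *sufficient* for an information set $U$ if $\mathbb{P}_{x^{\mathcal{A}}}(U)>0$. It is *minimally sufficient* if, in addition, none of its proper subsets is sufficient. The profile $x$ is an *agnostic sequential equilibrium (ASE)* if

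$$G_a(x^{\mathcal{A}})\le 0 \tag{3}$$

whenever $a$ is an action at an information set $U$ and $\mathcal{A}$ is minimally sufficient for $U$.[2]

[2] A minimally sufficient override contains no action at $U$, since such an action cannot affect the probability of reaching $U$. Thus (3) is the original inequality $u_i(x^{\mathcal{A}\cup\{a\}})\le u_i(x^{\mathcal{A}})$.

Every sufficient override contains a minimally sufficient one. Sufficient overrides exist, as the players' actions on any path from the root to $U$ form one.

The heart of the proof is that the finitely many inequalities (3) control a whole neighborhood of $x$.

**Lemma 2** If $x$ is an ASE and $\delta>0$, then every profile $y$ close enough to $x$ satisfies

$$G_a(y)\le\delta\,\mathbb{P}_y(U)\quad\text{for every information set } U \text{ and action } a \text{ at } U. \tag{4}$$

*Proof.* By finiteness, it is enough to consider one pair $U,a$. Let $\mathfrak{A}$ be the collection of minimally sufficient overrides for $U$, and let $p=\min_{\mathcal{A}\in\mathfrak{A}}\mathbb{P}_{x^{\mathcal{A}}}(U)>0$. Choose $0<\epsilon<1$ so small that $\eta=(1-\epsilon)^{-n}-1$ satisfies $M\eta\le\delta p$.

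Every $y$ close enough to $x$ has $y(b)\ge(1-\epsilon)x(b)$ for all actions $b$. Such a $y$ is the mean profile of the random override $\mathcal{B}$ that, at each information set, selects action $b$ with probability $y(b)-(1-\epsilon)x(b)$ and selects nothing with the remaining probability $1-\epsilon$. For every override $\mathcal{A}$, independence gives $\Pr(\mathcal{B}=\mathcal{A})\ge(1-\epsilon)^n\Pr(\mathcal{B}\supseteq\mathcal{A})$, that is,

$$\Pr(\mathcal{B}\supsetneq\mathcal{A})\le\eta\Pr(\mathcal{B}=\mathcal{A}).$$

The gain $G_a(x^{\mathcal{B}})$ is zero if $\mathcal{B}$ is not sufficient, by (1), and it is nonpositive if $\mathcal{B}\in\mathfrak{A}$, by (3). In the remaining case $\mathcal{B}$ properly contains a member of $\mathfrak{A}$, and the gain is at most $M$. Using Lemma 1 in the first and last steps,

$$G_a(y)\le M\sum_{\mathcal{A}\in\mathfrak{A}}\Pr(\mathcal{B}\supsetneq\mathcal{A})\le\delta\sum_{\mathcal{A}\in\mathfrak{A}}p\,\Pr(\mathcal{B}=\mathcal{A})\le\delta\,\mathbb{P}_y(U). \qquad ■$$

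The bound passes from single actions to arbitrary deviations by making one change at a time.

**Lemma 3** If a completely mixed profile $y$ satisfies (4) for some $\delta>0$, then $G_d(y)\le n\delta\,\mathbb{P}_y(U)$ for every information set $U$ and deviation $d$ at $U$.

*Proof.* Let $i$ be the deviating player. Turn $y$ into $y\mid d$ one information set at a time, treating each set before those that follow it. There are at most $n$ steps, so it suffices to show that each raises $i$'s payoff by at most $\delta\,\mathbb{P}_y(U)$.

Consider the step at information set $W$, and let $z$ be the profile just before it. It differs from $y$ only in $i$'s strategy. By perfect recall, there is therefore a constant $c\ge0$ with $\mathbb{P}_z(v)=c\,\mathbb{P}_y(v)$ for all $v\in W$, namely, the ratio between the probabilities that $z$ and $y$ give to $i$'s own sequence of actions leading to $W$. Nothing has yet been changed at $W$ or after it, so for any action $a$ at $W$ the bracketed terms in (1) are the same for $z$ as for $y$. Hence

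$$G_a(z)=c\,G_a(y)\le c\,\delta\,\mathbb{P}_y(W)=\delta\,\mathbb{P}_z(W)\le\delta\,\mathbb{P}_z(U)=\delta\,\mathbb{P}_y(U),$$

where the last two relations hold because $W$ equals or follows $U$ and nothing has been changed before $U$. The step raises the payoff by the average of $G_a(z)$ under the distribution that $d$ specifies at $W$, which obeys the same bound. ■

### 3.1 The Equivalence

**Theorem 1** (Milchtaich 2026, Theorem 2) In a finite extensive-form game with perfect recall, the following conditions on a profile $x$ are equivalent:

(i) $x$ is an ASE.

(ii) Every belief system $\mu$ that is fully consistent with $x$ makes $(\mu,x)$ a sequential equilibrium.

*Proof.* Assume (i). Let $(\mu^k,x^k)\to(\mu,x)$ be as in the definition of full consistency, and let $d$ be a deviation at $U$. For any $\delta>0$, Lemmas 2 and 3 give $G_d(x^k)/\mathbb{P}_{x^k}(U)\le n\delta$ for all large $k$. By (2), $g_d(\mu,x)\le0$, which proves (ii).

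Assume (ii). Let $d$ be a deviation at $U$, and let $\mathcal{A}$ be minimally sufficient for $U$. Form a random subset of $\mathcal{A}$ by keeping each element independently with probability $1/k$, and let $y^k$ be the mean profile, so that $y^k\to x$. The only sufficient subset of $\mathcal{A}$ is $\mathcal{A}$ itself, so Lemma 1 and (1) give

$$\mathbb{P}_{y^k}(U)=k^{-|\mathcal{A}|}\,\mathbb{P}_{x^{\mathcal{A}}}(U)>0,\qquad G_d(y^k)=k^{-|\mathcal{A}|}\,G_d(x^{\mathcal{A}}).$$

The ratio $G_d(y)/\mathbb{P}_y(U)$ is thus continuous at each $y=y^k$, and its value there is the constant $r=G_d(x^{\mathcal{A}})/\mathbb{P}_{x^{\mathcal{A}}}(U)$. Choose a completely mixed $x^k$ within $1/k$ of $y^k$ at which the ratio is within $1/k$ of $r$. By compactness, the Bayesian beliefs of $x^k$ converge along a subsequence to some $\mu$, which is then fully consistent with $x$. By (2) and (ii), $r=g_d(\mu,x)\le0$. Therefore $G_d(x^{\mathcal{A}})\le0$, and taking $d$ to be a single action gives (i). ■

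The second half of the proof applies to any deviation $d$. The two halves together therefore show that an ASE satisfies (3) with $a$ replaced by an arbitrary deviation at $U$. This is the one-deviation property of ASE (Milchtaich 2026, Theorem 1), which is here a consequence of the argument rather than an input to it.

## 4 Beyond Perfect Recall

Suppose only that no path meets an information set twice. For deviations that consist of a single action, (1), (2), Lemmas 1 and 2 and the second half of the proof of Theorem 1 remain valid as written. So does the first half, with Lemma 3 omitted. In such games, then, $x$ is an ASE if and only if $g_a(\mu,x)\le0$ for every action $a$ and every $\mu$ that is fully consistent with $x$. The passage to general deviations does depend on perfect recall, as a familiar example shows.

**Example 1** A single player chooses $L$ or $R$, forgets the choice, and then chooses $l$ or $r$. The payoff is $2$ for $(L,l)$, $1$ for $(R,r)$ and $0$ otherwise. Under $(R,r)$ both information sets are reached, so only the empty override is minimally sufficient. Changing one action lowers the payoff, and $(R,r)$ is therefore an ASE. It is not sequentially rational under any beliefs, since at the root the player gains by changing both actions.
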